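\documentclass[12pt]{article}
\usepackage{amsmath,amsbsy,amssymb}

\renewcommand{\baselinestretch}{1.150}

\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\p}{\partial}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}


\begin{document}

\title{\protect\vspace*{-2cm}\sc\Large Compatibility of contact Lax pairs\\
\sc from a single commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short self-contained proof of Sergyeyev's theorem that the linear
and the nonlinear contact Lax pairs in (3+1) dimensions are compatible under
one and the same zero-curvature condition. The linear Lax operators are
restrictions of two combinations of total derivatives that annihilate the
unknown of the nonlinear pair, and the whole theorem is read off from the
commutator of these combinations. No results from contact geometry are used.
\end{abstract}

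\section{Introduction}\label{intro}

Many integrable dispersionless systems in (2+1) dimensions arise as
compatibility conditions for pairs of Hamilton--Jacobi equations, see e.g.\
\cite{z}. Sergyeyev \cite{s} carried this construction over to (3+1)
dimensions by means of contact Lax pairs, which have since produced a variety
of new integrable systems, cf.\ e.g.\ \cite{bs,pc,s-alg,s-rev} and references
therein. These pairs come in a linear and a nonlinear version, and the theorem
that allows one to pass between the two is the subject of the present paper.

Let $f=f(p,\bu)$ and $g=g(p,\bu)$ be the Lax functions, where $p$ is the
variable spectral parameter and $\bu=\bu(x,y,z,t)$ is the vector of dependent
variables. Once $\bu$ is substituted, $f$ and $g$ become functions of
$x,y,z,t,p$, and their subscripts denote partial derivatives in these five
variables. Their special form plays no role below, so we allow $f$ and $g$ to
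be arbitrary elements of the algebra $\mathcal{A}$ of smooth functions on an
open subset $U$ of the $(x,y,z,t,p)$-space.

For $h\in\mathcal{A}$ put
\begin{equation}\label{cvf}
X_h=h_p\p_x+(h-ph_p)\p_z+(ph_z-h_x)\p_p.
\end{equation}
The {\em linear contact Lax pair} is the system for $\chi(x,y,z,t,p)$
\begin{equation}\label{lin}
L\chi=0,\quad M\chi=0,\qquad\mbox{where}\quad L=\p_y-X_f,\quad M=\p_t-X_g,
\end{equation}
and the {\em nonlinear contact Lax pair} is the system for $\psi(x,y,z,t)$
\begin{equation}\label{non}
\psi_y=\psi_z\, f|_{p=\psi_x/\psi_z},\quad
\psi_t=\psi_z\, g|_{p=\psi_x/\psi_z}.
\end{equation}
Compatibility has the same meaning as in \cite{s}. For (\ref{lin}) it means
that $[L,M]=0$. For (\ref{non}) it means that $(\psi_y)_t-(\psi_t)_y$ vanishes
identically after the $y$- and $t$-derivatives of $\psi$ have been eliminated
using (\ref{non}). Finally, let
\begin{equation}\label{Z}
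\begin{array}{rcl}
Z&=&f_t-g_y+\{f,g\},\\[2mm]
\{f,g\}&=&f_pg_x+(f-pf_p)g_z-g_pf_x-(g-pg_p)f_z,
\end{array}
\end{equation}
so that $\{\cdot,\cdot\}$ is the contact bracket. We prove the following
result, which is Theorem~1 of \cite{s}.

\begin{thm}\label{main}
For any $f,g\in\mathcal{A}$ each of the statements below implies the other
two:
\begin{enumerate}
\item[(i)] the linear pair (\ref{lin}) is compatible;
\item[(ii)] the nonlinear pair (\ref{non}) is compatible;
\item[(iii)] $f$ and $g$ satisfy the zero-curvature equation $Z=0$.
\end{enumerate}
\end{thm}

The proof in \cite{s} compares each pair with (iii) separately, and the same
route is taken in \cite[Section 4]{bs}; the recent survey \cite{s-rev} refers
to \cite{s} for the result. For the linear pair that proof quotes the identity
$[X_f,X_g]=X_{\{f,g\}}$ from contact geometry. For the nonlinear pair it
states the outcome of a cross-differentiation, in which four mixed derivatives
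of $\psi$ have to be eliminated and the remaining second derivatives seen to
cancel. Written out in full, it thus consists of two independent
verifications, both involving second derivatives.

We need neither of them. Our argument uses two one-line first-order
computations, (\ref{leib}) and (\ref{py}) below, and one commutator, which is
evaluated on $\psi$ and on $p$. It links (i) and (ii) directly, without
expanding any component of $[L,M]$ or cross-differentiating (\ref{non}). The
identity quoted in \cite{s} then comes out as a by-product.

The tools are classical. Differentiating along characteristics goes back to
Lagrange, Charpit and Cauchy, see e.g.\ \cite[Chapter II]{ch}, and bracket
criteria for compatibility go back to Jacobi and Mayer, cf.\ e.g.\ \cite{kl}.
Proposition~\ref{lift} below is a form of Lie's correspondence between contact
vector fields and first-order evolutionary ones, cf.\ e.g.\ \cite{kv,o}. That
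(\ref{non}) consists of Hamilton--Jacobi equations for the flows of $L$ and
$M$ was noted in \cite[Section 3]{s}, although not used in the proof there;
see also \cite{pr} on passing from nonlinear Lax pairs to linear ones. Our
contribution is the observation that this relation yields all of
Theorem~\ref{main} at once.

Section~\ref{lin-sec} contains the one fact we need about the linear pair. In
Section~\ref{non-sec} we relate the two pairs and prove Theorem~\ref{main}.
Two illustrations are given in Section~\ref{exa}.

\section{Linear contact Lax pairs}\label{lin-sec}

The coefficients of $\p_y$ and $\p_t$ in $L$ and $M$ are constant, so
\[
[L,M]=a\p_x+b\p_z+c\p_p,
\]
where $a=L(Mx)-M(Lx)$, $b=L(Mz)-M(Lz)$ and $c=L(Mp)-M(Lp)$ belong to
$\mathcal{A}$. Only one combination of these has to be computed.

\begin{pro}\label{pab}
We have $pa+b=Z$.
\end{pro}
\noindent{\em Proof.} Since $Mx=-g_p$ and $Mz=pg_p-g$, the Leibniz rule gives
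\begin{equation}\label{leib}
pL(Mx)+L(Mz)=g_pLp-Lg=-g_y+f_pg_x+(f-pf_p)g_z.
\end{equation}
Subtracting the same formula with $(L,f,y)$ and $(M,g,t)$ interchanged, we
obtain $pa+b$ on the left and $Z$ on the right. \hfill$\Box$

\section{Nonlinear contact Lax pairs}\label{non-sec}

As usual, regard $x,y,z,t$ and the derivatives
$\psi,\psi_x,\psi_z,\psi_{xx},\dots$ with respect to $x$ and $z$ as
independent coordinates, subject only to $\psi_z\neq0$ and
$(x,y,z,t,\psi_x/\psi_z)\in U$. From now on we put
\[
p=\psi_x/\psi_z,
\]
which embeds $\mathcal{A}$ into the algebra of functions of these coordinates.

Let $D_x,D_y,D_z,D_t$ be the total derivatives by virtue of (\ref{non}). That
is, $D_x$ and $D_z$ are the ordinary total derivatives, while $D_y$ and $D_t$
act on $x,y,z,t$ as $\p_y$ and $\p_t$, commute with $D_x$ and $D_z$, and
satisfy $D_y\psi=\psi_zf$ and $D_t\psi=\psi_zg$. The only commutator among
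them that can be nonzero is
\[
C=[D_t,D_y],
\]
and by definition (ii) means that $C\psi=0$.

\begin{pro}\label{lift}
The operators
\[
\hat L=D_y-f_pD_x-(f-pf_p)D_z,\quad \hat M=D_t-g_pD_x-(g-pg_p)D_z
\]
annihilate $\psi$, and their restrictions to $\mathcal{A}$ are $L$ and $M$.
\end{pro}
\noindent{\em Proof.} By symmetry it suffices to consider $\hat L$. We have
$\hat L\psi=f_p(p\psi_z-\psi_x)=0$. Next, $\hat L$ and $L$ agree on $x,y,z,t$,
so by the chain rule it remains to compare them on $p$. By the quotient rule
$D_zp=(\psi_{xz}-p\psi_{zz})/\psi_z$ and
\begin{equation}\label{py}
D_yp=\frac{(D_x-pD_z)(\psi_zf)}{\psi_z}
=f_x-pf_z+f_pD_xp+(f-pf_p)D_zp.
\end{equation}
Hence $\hat Lp=f_x-pf_z=Lp$. \hfill$\Box$

\medskip

\noindent{\em Proof of Theorem~\ref{main}.} We have
$\hat L=D_y+(Lx)D_x+(Lz)D_z$ and $\hat M=D_t+(Mx)D_x+(Mz)D_z$. The
coefficients here lie in $\mathcal{A}$, where $\hat L$ and $\hat M$ act as $L$
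and $M$, and $D_x,D_z$ commute with all four total derivatives. Therefore
\[
[\hat L,\hat M]=aD_x+bD_z-C.
\]
By Proposition~\ref{lift} the left-hand side sends $\psi$ to $0$ and $p$ to
$c$. Thus, using Proposition~\ref{pab},
\begin{align}
C\psi&=\psi_z(pa+b)=\psi_zZ,\label{cpsi}\\
Cp&=aD_xp+bD_zp-c.\label{cp}
\end{align}
Formula (\ref{cpsi}) shows that (ii) is equivalent to (iii) and that (i)
implies both.

Conversely, let $C\psi=0$. As $C$ commutes with $D_x$ and $D_z$, it
annihilates $\psi_x$ and $\psi_z$, and hence $p$. The coordinate $\psi_{xx}$
enters the right-hand side of (\ref{cp}) only through
$D_xp=(\psi_{xx}-p\psi_{xz})/\psi_z$, so $a=0$. Then $b=0$ by (\ref{cpsi}) and
$c=0$ by (\ref{cp}), which is (i). \hfill$\Box$

\medskip

We close the section by observing that the same two formulas determine
$[L,M]$ even when the pairs are not compatible.

\begin{pro}\label{exact}
For any $f,g\in\mathcal{A}$ we have $[L,M]=X_Z$.
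\end{pro}
\noindent{\em Proof.} To derive (\ref{py}) we used only that the derivation
$D_y$ commutes with $D_x,D_z$ and sends $\psi$ to $\psi_zf$. By (\ref{cpsi}),
it therefore remains valid with $C$ and $Z$ in place of $D_y$ and $f$:
\[
Cp=Z_x-pZ_z+Z_pD_xp+(Z-pZ_p)D_zp.
\]
Comparing the coefficients of $\psi_{xx}$ here and in (\ref{cp}) gives
$a=Z_p$. Then $b=Z-pZ_p$ by Proposition~\ref{pab}, and the remaining terms
give $c=pZ_z-Z_x$. \hfill$\Box$

\medskip

For $f$ and $g$ independent of $y$ and $t$ this is the identity
$[X_f,X_g]=X_{\{f,g\}}$.

Theorem~\ref{main} applies, in particular, to every solution $\bu$ of a given
dispersionless system. It also holds if compatibility {\em by virtue of} such
a system is understood formally, i.e., modulo the system and its differential
consequences. Indeed, (\ref{cpsi}) and Proposition~\ref{exact} hold for all
functions $\bu$, so they are identities in $\bu$ and its derivatives. They
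express $C\psi$ and $a,b,c$ linearly through $Z,Z_p,Z_x,Z_z$, while conversely
$Z=pa+b=(C\psi)/\psi_z$.

\section{Explicit examples}\label{exa}

\subsection*{\em Example 1}
Take $f=u+v/p$ and $g=wp+rp^2$, as in Example~1 of \cite{s}. Then
\[
\hat L=D_y+\frac{v}{p^2}D_x-\left(u+\frac{2v}{p}\right)D_z,\quad
\hat M=D_t-(w+2rp)D_x+rp^2D_z.
\]
With $p=\psi_x/\psi_z$ the equations $\hat L\psi=\hat M\psi=0$ read
\[
\psi_y=u\psi_z+v\psi_z^2/\psi_x,\quad \psi_t=w\psi_x+r\psi_x^2/\psi_z,
\]
which is the nonlinear pair. The same two operators, applied to a function
$\chi(x,y,z,t,p)$, give the linear pair.

\subsection*{\em Example 2}
The proof also shows why the linear pair carries less information than the
nonlinear one in (2+1) dimensions, cf.\ \cite{bs,s}. There $p=\psi_x$, the
nonlinear pair is $\psi_y=f$, $\psi_t=g$, and $\hat L$ is replaced by
$D_y-f_pD_x$. This operator sends $\psi$ to $f-pf_p$ rather than to zero, so
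(\ref{cpsi}) is lost.

For instance, let $f=t$ and $g=0$. In (2+1) dimensions the linear pair
$\chi_y=\chi_t=0$ is compatible, but $\psi_y=t$, $\psi_t=0$ is not. In (3+1)
dimensions we have $L=\p_y-t\p_z$ and $M=\p_t$, so $[L,M]=\p_z$ detects the
obstruction $Z=1$.

\end{document}
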